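\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rw}{R^{\mathrm{w}}}
\newcommand{\heading}[1]{\begin{center}\large\scshape #1\end{center}}
\newcommand{\subheading}[1]{\medskip\noindent{\scshape #1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
\Large\scshape The exact weak Ramsey number of a small Boolean lattice versus a large one
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Rw(Q_m,Q_n)$ denote the least $N$ for which every blue/red colouring of the subsets of $[N]$ has a blue copy of the Boolean lattice $Q_m$ or a red copy of $Q_n$, where copies need not be induced. For $m\ge 2$ and large $n$, this number was known to lie between $n+m+1$ and $n+2^m-1$. We close the gap by proving that $\Rw(Q_m,Q_n)=n+2^m-1$ whenever $2^m\le(1-o(1))\,n/\log_2 n$. The range is optimal up to a factor of $\log_2 3$. The proof rests on a rigidity lemma: in a host of only slightly larger dimension, every copy of $Q_n$ is induced on a subcube of almost full dimension.
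\end{abstract}

\heading{\S 1 Introduction}

We study the off-diagonal Ramsey problem for Boolean lattices. Write $Q_n$ for the poset of all subsets of $[n]$, ordered by inclusion. A \emph{weak copy} of a poset $P$ in $Q_N$ is the image of an injection $\varphi\colon P\to Q_N$ such that $u\le v$ implies $\varphi(u)\subseteq\varphi(v)$. The copy is \emph{induced} if the reverse implication also holds. The \emph{weak poset Ramsey number} $\Rw(P,Q_n)$ is the least $N$ for which every blue/red colouring of the elements of $Q_N$ has a blue weak copy of $P$ or a red weak copy of $Q_n$. The problem is to determine $\Rw(Q_m,Q_n)$. It was studied by Cox and Stolee~\cite{CS}, while Axenovich and Walzer~\cite{AWalzer} introduced the analogous number $R(P,Q_n)$ for induced copies. For work on the induced problem, see for example~\cite{AWfixed,AWdiag,GHM,GMT,LT}. All logarithms below are to base $2$.

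The standard upper bound comes from finding a long blue chain. We shall need it in the following form, due to Gr\'osz, Methuku and Tompkins~\cite{GMT} (see also~\cite{AWfixed}).
\begin{quote}
$(\ast)$ Suppose that $[N]=X\cup Y$, where $|X|=n$, $|Y|=k$ and $N=n+k$, and that a colouring of $Q_N$ has no red weak copy of $Q_n$. Then for every ordering $y_1,\dots,y_k$ of $Y$ there is a blue chain $Z_0\subset Z_1\subset\dots\subset Z_k$ with $Z_i\cap Y=\{y_1,\dots,y_i\}$ for each $i$.
\end{quote}
The proof takes a few lines. Put $Y_i=\{y_1,\dots,y_i\}$. We define numbers $g(S)$ and $h(S)$ for the sets $S\subseteq X$ in order of size. Let $g(S)$ be the largest value of $h$ on a proper subset of $S$, with $g(\emptyset)=0$. Let $h(S)$ be the least $i$ with $g(S)\le i\le k$ for which $S\cup Y_i$ is red, and let $h(S)=k+1$ if there is none. By induction, there are sets $X_0\subseteq\dots\subseteq X_{h(S)-1}\subseteq S$ such that every $X_i\cup Y_i$ is blue: take the sequence belonging to a proper subset that attains $g(S)$, and continue it with $X_i=S$. If $h(X)\le k$, then the sets $S\cup Y_{h(S)}$ form a red copy of $Q_n$. Hence $h(X)=k+1$, which gives $(\ast)$.

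A chain with $|P|$ elements is a weak copy of $P$, so $(\ast)$ implies
\begin{equation}\label{chainBound}
\Rw(P,Q_n)\le n+|P|-1,\qquad\text{and in particular}\qquad \Rw(Q_m,Q_n)\le n+2^m-1.
\end{equation}
This also follows from the work of Cox and Stolee~\cite{CS}. In the other direction, colouring whole layers gives $\Rw(Q_m,Q_n)\ge n+m$. After constructions of Cox and Stolee~\cite{CS} and of Bohman and Peng~\cite{BP} that gain one more dimension in the diagonal case, Gr\'osz, Methuku and Tompkins~\cite{GMT} obtained
\[
\Rw(Q_m,Q_n)\ge n+m+1
\]
for $m\ge2$ and large $n$. These two bounds, which are the ones recorded by Axenovich and Winter~\cite{AWdiag}, agree when $m=2$. For larger $m$ they leave it open whether $\Rw(Q_m,Q_n)-n$ is linear or exponential in $m$. We show that~\eqref{chainBound} is exact, although it uses nothing about $Q_m$ except its size.

\begin{theorem}\label{main}
Let $0<\varepsilon<1$, and let $n$ be sufficiently large in terms of $\varepsilon$.
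\begin{enumerate}
\item[(i)] If $2^m\le(1-\varepsilon)\,n/\log n$, then
\[
\Rw(Q_m,Q_n)=n+2^m-1.
\]
More generally, $\Rw(P,Q_n)=n+|P|-1$ for every poset $P$ that has a greatest or a least element and satisfies $|P|\le(1-\varepsilon)\,n/\log n$.
\item[(ii)] If $2^m\ge(\log 3+\varepsilon)\,n/\log n$, then $\Rw(Q_m,Q_n)<n+2^m-1$.
\item[(iii)] If $t\ge(1+\varepsilon)\,n/\log n$, and $P$ consists of a greatest element and $t-1$ pairwise incomparable elements, then $\Rw(P,Q_n)<n+|P|-1$.
\end{enumerate}
\end{theorem}

Part (i) settles the problem for every fixed $m$ and all large $n$. Since $\log 3<2$, parts (i) and (ii) with $\varepsilon=1/10$ decide, for each large $n$ and all but at most one value of $m$, whether $\Rw(Q_m,Q_n)=n+2^m-1$. Part (iii) shows that the range for general posets in (i) is asymptotically optimal. We do not determine $\Rw(Q_m,Q_n)$ in the range of (ii), which includes the diagonal case.

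The closest earlier result is the bound $R(Q_2,Q_n)\ge n+\Omega(n/\log n)$ of Axenovich and Winter~\cite{AWfixed}. They meet all induced copies of $Q_n$ with a union of mutually incomparable tree-like families, which they call shrubs. Their argument depends on a description of induced copies, going back to Axenovich and Walzer~\cite{AWalzer}, in which each coordinate of $Q_n$ is recorded by its own element of the ground set. Weak copies need not have this form. Our new ingredient, Lemma~\ref{rigid}, shows that they nearly do. Its proof uses random sampling followed by deletion, in the manner of Spencer~\cite{Spencer}. The shrubs, and the idea of separating them by a random choice, are taken from~\cite{AWfixed}. The idea of applying the pigeonhole principle to the chains in $(\ast)$, which we use for (ii) and (iii), is from~\cite{GMT}.

\heading{\S 2 Proof of Theorem~\ref{main}}

\subheading{2.1. Overview of the argument}

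Let $k=|P|-2$ and $N=n+k$. For part (i), we look for a blue family in $Q_N$ that meets every weak copy of $Q_n$, and in which no set has more than $k+1$ blue subsets. Such a family has no room for $P$ below any of its members.

A maximal chain of $Q_n$ already needs $n+1$ of the $N+1$ layers of the host. So a weak embedding can enlarge any set by at most $k$ elements. From this we deduce that, after $O(\sqrt{kn})$ coordinates have been fixed, each remaining coordinate is recorded by its own ground element, and at most $k$ further ground elements vary. There are only $2^{o(n)}$ ways of assigning these roles to the ground elements. For each assignment we build one tree with at most $k+1$ levels that meets all the corresponding copies. A tree uses about $k\log n$ ground elements, and a small part of the ground set is enough to keep different trees incomparable.

Once $k\log k$ exceeds a suitable multiple of $n$, the $k!$ chains given by $(\ast)$ are so numerous that two of them must share sets. This supplies the one extra blue set needed for parts (ii) and (iii).

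\subheading{2.2. Proof}

A \emph{frame} in $[N]$ is a triple $F=(U,X,Y)$ of pairwise disjoint subsets of $[N]$. An \emph{$F$-cube} is a family of the form
\[
\bigl\{U\cup T\cup f(T)\colon T\subseteq X\bigr\},
\]
where $f\colon 2^X\to2^Y$ is order-preserving. Thus an $F$-cube is an induced copy of $Q_{|X|}$. Our first task is to find a large one inside an arbitrary weak copy.

\begin{lemma}\label{rigid}
Let $1\le k\le n$ and $N=n+k$. Every weak copy of $Q_n$ in $Q_N$ contains an $F$-cube for some frame $F=(U,X,Y)$ with
\[
|Y|\le k\qquad\text{and}\qquad N-|X|\le4\sqrt{kn}.
\]
\end{lemma}

\begin{proof}
Let $\varphi\colon Q_n\to Q_N$ be an order-preserving injection, and put $e(S)=|\varphi(S)|-|S|$. Adding an element to $S$ strictly enlarges $\varphi(S)$, so $e$ is order-preserving. Since $e(\emptyset)\ge0$ and $e([n])\le k$, we have $0\le e(S)\le k$ for all $S$.

Start with $A=\emptyset$. As long as some $x\notin A$ satisfies $e(A\cup\{x\})>e(A)$, add such an $x$ to $A$. This stops after at most $k$ steps, so $|A|\le k$. Write $V=[n]\setminus A$. For each $x\in V$ we now have
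\[
\varphi(A\cup\{x\})=\varphi(A)\cup\{\sigma(x)\}
\]
for a single element $\sigma(x)\notin\varphi(A)$. The map $\sigma$ is injective because $\varphi$ is. Moreover,
\begin{equation}\label{forced}
\varphi(A)\cup\sigma(S)\subseteq\varphi(A\cup S)\qquad\text{for all }S\subseteq V.
\end{equation}

Let $p=\sqrt{k/n}$. Choose $D\subseteq V$ by including each element independently with probability $p$, and put $B=[n]\setminus D$. Call $x\in V$ \emph{bad} if $\sigma(x)\in\varphi(B\setminus\{x\})$, and let $E$ be the set of bad elements.

We claim that $|E\cap D|\le k$ for every choice of $D$. By~\eqref{forced}, the set $\varphi(B)$ contains $\varphi(A)\cup\sigma(V\setminus D)$, which has at least $|B|$ elements. If $x\in E\cap D$, then $B\setminus\{x\}=B$, so $\sigma(x)$ is a further element of $\varphi(B)$. Different $x$ give different elements. Hence $|E\cap D|\le e(B)\le k$, as claimed.

The set $B\setminus\{x\}$ does not depend on whether $x\in D$, so the events $x\in E$ and $x\in D$ are independent. Therefore
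\[
p\,\mathbb{E}|E|=\sum_{x\in V}\mathbb{P}(x\in D)\,\mathbb{P}(x\in E)=\mathbb{E}|E\cap D|\le k.
\]
It follows that $\mathbb{E}(|D|+|E|)\le pn+k/p=2\sqrt{kn}$. Fix $D$ with $|D|+|E|\le2\sqrt{kn}$, and let $V'=V\setminus(D\cup E)$. Define
\[
U=\varphi(A),\qquad X=\sigma(V'),\qquad Y=\varphi(A\cup V')\setminus(U\cup X).
\]
These sets are pairwise disjoint. By~\eqref{forced} we have $|Y|=e(A\cup V')-e(A)\le k$, and
\[
N-|X|\le k+|A|+|D|+|E|\le2k+2\sqrt{kn}\le4\sqrt{kn}.
\]

Finally, let $S\subseteq V'$. If $x\in V'\setminus S$, then $A\cup S\subseteq B\setminus\{x\}$ and $x$ is not bad, so $\sigma(x)\notin\varphi(A\cup S)$. Together with~\eqref{forced}, this gives $\varphi(A\cup S)\cap X=\sigma(S)$. We also have $U\subseteq\varphi(A\cup S)\subseteq U\cup X\cup Y$. Thus the sets $\varphi(A\cup S)$ with $S\subseteq V'$ form the $(U,X,Y)$-cube given by the order-preserving map $f(T)=\varphi(A\cup\sigma^{-1}(T))\cap Y$.
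\end{proof}

Next we construct the blue family.

\begin{proposition}\label{family}
Let $0<\varepsilon<1$, and let $n$ be sufficiently large in terms of $\varepsilon$. Suppose that $1\le k\le(1-\varepsilon)\,n/\log n$ and $N=n+k$. Then there is a family $\mathcal{B}\subseteq Q_N$ such that
\begin{itemize}
\item every weak copy of $Q_n$ in $Q_N$ contains a member of $\mathcal{B}$, and
\item every member of $\mathcal{B}$ has at most $k+1$ subsets in $\mathcal{B}$, counting itself.
\end{itemize}
\end{proposition}

\noindent\textbf{Remark.} By $(\ast)$, any family with the first property contains a chain of $k+1$ sets, so the second property cannot be improved.

\begin{proof}
Put
\[
s=\bigl\lfloor4n/\sqrt{\log n}\bigr\rfloor,\qquad w=\lfloor\varepsilon n/2\rfloor,\qquad b=\lceil\log n\rceil+1.
\]
For large $n$ we have
\begin{equation}\label{parameters}
2s<\frac w8,\qquad kb\le n-s-w,\qquad \binom{b}{\lfloor b/2\rfloor}\ge\frac{2^b}{b+1}\ge k.
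\end{equation}
Call a frame $(U,X,Y)$ \emph{admissible} if $|Y|\le k$ and $N-|X|\le s$. By Lemma~\ref{rigid}, every weak copy of $Q_n$ contains an $F$-cube for some admissible $F$. A frame is determined by the set $[N]\setminus X$ and a division of that set into three labelled parts. So the number $M$ of admissible frames satisfies
\[
M\le\sum_{j\le s}\binom Nj3^j\le\Bigl(\frac{3eN}{s}\Bigr)^s=2^{o(n)}.
\]

Let $W=[w]$. We first give each admissible frame $F$ a label $W_F\subseteq W$, in such a way that
\begin{equation}\label{labels}
|W_F\setminus W_{F'}|>2s\qquad\text{whenever }F\ne F'.
\end{equation}
To do this, choose the labels uniformly and independently. Each $|W_F\setminus W_{F'}|$ is binomial with parameters $w$ and $1/4$, so by Chernoff's inequality it is at most $w/8$ with probability at most $\exp(-w/32)$. Since $M^2\exp(-w/32)<1$ for large $n$, some choice satisfies~\eqref{labels}.

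Now fix an admissible frame $F=(U,X,Y)$. By~\eqref{parameters}, we can choose pairwise disjoint sets $C_1,\dots,C_k\subseteq X\setminus W$, each of size $b$. For each $i\in[k]$ we can also choose distinct sets $c_i(y)\subseteq C_i$ of size $\lfloor b/2\rfloor$, one for every $y\in Y$. For a sequence $\mathbf y=(y_1,\dots,y_j)$ of distinct elements of $Y$, where $0\le j\le|Y|$, define
\[
\begin{split}
T_F(\mathbf y)&=(W_F\cap X)\cup c_1(y_1)\cup\dots\cup c_j(y_j),\\
Z_F(\mathbf y)&=U\cup T_F(\mathbf y)\cup\{y_1,\dots,y_j\}.
\end{split}
\]
Note that $T_F(\mathbf y)\subseteq X$. Let $\mathcal{B}$ consist of the sets $Z_F(\mathbf y)$, over all admissible $F$ and all such $\mathbf y$.

For the first property, it suffices to show that $\mathcal{B}$ meets every $F$-cube with $F$ admissible. Let the cube be given by $f\colon2^X\to2^Y$. Take a longest sequence $\mathbf y=(y_1,\dots,y_j)$ of distinct elements of $Y$ such that
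\[
\{y_1,\dots,y_j\}\subseteq f(T_F(\mathbf y)).
\]
One exists, since the empty sequence satisfies this condition. Suppose that $f(T_F(\mathbf y))$ has another element $y_{j+1}$, and let $\mathbf y'=(y_1,\dots,y_{j+1})$. Then $T_F(\mathbf y)\subseteq T_F(\mathbf y')$, so
\[
\{y_1,\dots,y_{j+1}\}\subseteq f(T_F(\mathbf y))\subseteq f(T_F(\mathbf y')),
\]
contrary to the choice of $\mathbf y$. Hence $f(T_F(\mathbf y))=\{y_1,\dots,y_j\}$, and $Z_F(\mathbf y)$ belongs to the cube.

For the second property, suppose that $Z_F(\mathbf y)\subseteq Z_{F'}(\mathbf y')$, where $F=(U,X,Y)$ and $F'=(U',X',Y')$. If $F\ne F'$, then by~\eqref{labels} there is an element of $W_F\setminus W_{F'}$ in $X\cap X'$, because at most $2s$ elements lie outside $X\cap X'$. This element belongs to $Z_F(\mathbf y)$. It does not belong to $Z_{F'}(\mathbf y')$, since $Z_{F'}(\mathbf y')\cap X'\cap W=W_{F'}\cap X'$. This contradiction shows that $F=F'$.

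If $\mathbf y$ has length $j$, then $Z_F(\mathbf y)\cap C_i$ equals $c_i(y_i)$ for $i\le j$ and is empty for $i>j$. For each $i$, the sets $c_i(y)$ are nonempty, distinct and of equal size. So the inclusion $Z_F(\mathbf y)\subseteq Z_F(\mathbf y')$ forces $\mathbf y$ to be an initial segment of $\mathbf y'$. There are at most $|Y|+1\le k+1$ of these.
\end{proof}

It remains to combine the proposition with $(\ast)$.

\begin{proof}[Proof of Theorem~\ref{main}]
We take the three parts in turn.

\medskip
\noindent\textbf{Part (i).} The upper bound is~\eqref{chainBound}. For the lower bound, let $k=|P|-2$. It is enough to colour $Q_{n+k}$ with no blue weak copy of $P$ and no red weak copy of $Q_n$, since such a colouring restricts to every smaller dimension. Taking complements reverses the order of $Q_{n+k}$ and maps weak copies of $Q_n$ to weak copies of $Q_n$. We may therefore assume that $P$ has a greatest element.

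If $|P|=1$, colour all of $Q_{n-1}$ red. If $|P|=2$, colour one element of $Q_n$ blue and the rest red. Otherwise $k\ge1$, and we colour the family $\mathcal{B}$ from Proposition~\ref{family} blue and all other sets red. By the first property of $\mathcal{B}$, there is no red weak copy of $Q_n$. In a blue weak copy of $P$, the image of the greatest element would have at least $|P|=k+2$ blue subsets, which the second property excludes.

\medskip
For the other two parts we use the following estimate. Let $q\in\{2,3\}$, and let $k$ and $\ell$ be integers with $k+2\ge(\log q+\varepsilon)\,n/\log n$ and $\ell\ge k-3\sqrt k$. Then $\log k\ge(1-o(1))\log n$, so Stirling's formula gives
\[
\log(\ell!)-k\log q\ge(1-o(1))\,k\log k\ge(1-o(1))(\log q+\varepsilon)\,n,
\]
uniformly in $k$ and $\ell$. Thus, for large $n$,
\begin{equation}\label{count}
\ell!>q^{\,n+k}.
\end{equation}

\medskip
\noindent\textbf{Part (ii).} Let $k=2^m-2$ and $N=n+k$, and consider a colouring of $Q_N$ with no red weak copy of $Q_n$. We must find a blue weak copy of $Q_m$. Put
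\[
a=2^{\lfloor m/2\rfloor}-2,\qquad a'=2^{\lceil m/2\rceil}-2,\qquad\ell=k-a-a'\ge k-3\sqrt k.
\]
Fix a $k$-element set $Y\subseteq[N]$, and consider the $\ell!$ orderings of $Y$ that agree with a given one in their first $a$ and last $a'$ places. For each of them, $(\ast)$ provides a blue chain $Z_0\subset\dots\subset Z_k$. There are at most $3^N$ possibilities for the nested pair $(Z_a,Z_{k-a'})$. So by~\eqref{count}, two different orderings have chains $(Z_i)$ and $(Z_i')$ with $Z_a=Z'_a$ and $Z_{k-a'}=Z'_{k-a'}$.

Let $j$ be the first place where the two orderings differ, so that $a<j\le k-a'$, and put $Z=Z'_j$. Then $Z$ is blue and
\begin{equation}\label{between}
Z_a\subseteq Z\subseteq Z_{k-a'}.
\end{equation}
The set $Z\cap Y$ has size $j$ and differs from $Z_j\cap Y$. Since $|Z_i\cap Y|=i$ for all $i$, the set $Z$ is not one of $Z_0,\dots,Z_k$.

Choose $S\subseteq[m]$ of size $\lfloor m/2\rfloor$. List the other $k+1$ elements of $Q_m$ as $S_0,\dots,S_k$ in three groups: first the $a+1$ proper subsets of $S$, then the sets incomparable with $S$, and then the $a'+1$ proper supersets of $S$. Within each group, list the sets in order of size. Then $S_i\subseteq S_{i'}$ implies $i\le i'$. By~\eqref{between}, the map that sends each $S_i$ to $Z_i$ and $S$ to $Z$ is an order-preserving injection. Its image is a blue weak copy of $Q_m$.

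\medskip
\noindent\textbf{Part (iii).} Let $k=t-2$ and $N=n+k$, and again consider a colouring of $Q_N$ with no red weak copy of $Q_n$. Apply $(\ast)$ to all $k!$ orderings of a $k$-element set $Y$. By~\eqref{count} we have $k!>2^N$, so two of the resulting chains have the same top set. The two chains are different, because a chain determines its ordering. Together they contain at least $k+2=t$ blue sets, all of which are subsets of the common top set. This top set and any $t-1$ of the others form a blue weak copy of $P$.
\end{proof}

\end{document}
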